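\documentclass{IEEEtran}
\onecolumn
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{notat}{Notation}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mb}{\mathbf}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{An Elementary Proof of the Entropic Formulation of the Forward-Reverse Brascamp-Lieb Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Courtade, Cuff and Verd\'u showed that the forward-reverse Brascamp-Lieb inequality is equivalent to an inequality between relative entropies. We give a short proof of their theorem that needs no separation theorem and no description of the dual of a function space. The functional inequality says that each constraint on the desired coupling can be nearly met by a single point. A least-squares estimate mixes such points, and the coupling is a limit of the mixtures. One argument handles compact and noncompact alphabets, and two of the original hypotheses turn out to be unnecessary. We also give a calculus proof of the accompanying Gaussian optimality theorem, by exhibiting the required point as the minimizer of a difference of transport potentials.
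\end{abstract}

\section{Introduction}\label{sec_intro}
The Brascamp-Lieb inequality \cite{BL,Lieb} and Barthe's reverse inequality \cite{Barthe} both pass from a pointwise comparison of functions to a comparison of their integrals. Liu, Courtade, Cuff and Verd\'u \cite{LCCV17,LCCV18} found a common generalization, the \emph{forward-reverse Brascamp-Lieb inequality}. For deterministic maps $x\mapsto z_i(x)$ and $x\mapsto y_j(x)$, it is the assertion that
\begin{align}
\prod_{i=1}^l g_i^{b_i}(z_i(x))\le\prod_{j=1}^m f_j^{c_j}(y_j(x))\ \ \text{for all }x
\quad\Longrightarrow\quad
\prod_{i=1}^l\left(\int g_i\,{\rm d}\nu_i\right)^{b_i}\le e^d\prod_{j=1}^m\left(\int f_j\,{\rm d}\mu_j\right)^{c_j}.
\label{e_intro}
\end{align}
The main theorem of \cite{LCCV17}, which allows random transformations in place of the maps, expresses \eqref{e_intro} through relative entropy: any distributions of $Z_1,\dots,Z_l$ can be realized by a single $X$ for which the divergences of $Y_1,\dots,Y_m$ are suitably small. This extends the duality of Carlen and Cordero-Erausquin \cite{CC} for the forward inequality.

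The difficulty is to construct the distribution of $X$. The earlier constructions known to us are of two kinds:
\begin{itemize}
\item On finite alphabets, one can use the KKT conditions \cite{LCCV16} or the method of types \cite{BN}.
\item On general alphabets, \cite{LCCV17,LCCV18} derive from the Hahn-Banach theorem a Fenchel-Rockafellar theorem for several functions. They apply it to $m+2$ functionals on $C_b(\cX)$, compute the conjugates, and identify the resulting linear functional with a measure. For noncompact $\cX$ the last step needs an additional result from the proof of Kantorovich duality \cite[Lemma~1.25]{Villani}. Courtade and Liu \cite{CL} also rely on Fenchel-Rockafellar duality in the Euclidean setting.
\end{itemize}
The proof below uses only the Donsker-Varadhan formula and textbook facts about weak convergence. Its one auxiliary statement, Lemma~\ref{lem_mix}, is proved by expanding a square. That lemma is a classical form of the minimax theorem (cf.~\cite{Fan}), and the quadratic potential in its proof is borrowed from Blackwell's approachability theorem \cite{Blackwell} and from regret matching \cite{HM}. Describing a coupling by a family of linear inequalities is also an old device \cite{Strassen}. What we observe is that the functional inequality is exactly the hypothesis of the lemma, and that approximate solutions are automatically tight. The duality theorem needs nothing more.

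A second result of \cite{LCCV17} is the optimality of Gaussian distributions for Gaussian data on the real line, proved there by a doubling argument. Gaussian optimality in forward-reverse inequalities has since been studied by stochastic calculus \cite{CL} (following Lehec \cite{Lehec}), by heat flow \cite{BezN}, and for centered log-concave functions \cite{MNT}. Our proof of this result descends from the transport method of Barthe \cite{Barthe} and especially of Barthe and Wolff \cite{BW}, where minimizing a difference of convex potentials serves to show that a change of variables is onto. Here there is no multivariate change of variables to integrate. We use the first and second order conditions at one minimum point, somewhat as in Caffarelli's contraction theorem \cite{Caffarelli}.

Section~\ref{sec_dual} contains the complete proof of the duality theorem and its extension to convex functionals. Section~\ref{sec_gauss} treats Gaussian optimality.

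\section{Dual Formulation of the Forward-Reverse Brascamp-Lieb Inequality}\label{sec_dual}
\begin{notat}
All alphabets are nonempty Polish spaces, all measures are Borel, and logarithms are natural.
\begin{itemize}
\item $C_b(\cX)$ is the space of bounded continuous real functions, and $\cP(\cX)$ is the space of probability measures with the topology of weak convergence. We write $\mu(f)$ for $\int f\,{\rm d}\mu$.
\item $D(P\|\mu):=P(\log\frac{{\rm d}P}{{\rm d}\mu})$ if $P\ll\mu$, and $D(P\|\mu):=+\infty$ otherwise.
\item As in \cite{LCCV17}, a bounded linear map $T\colon C_b(\cY)\to C_b(\cX)$ is a \emph{conditional expectation operator} if for every $P\in\cP(\cX)$ there is $T^*P\in\cP(\cY)$ with $(T^*P)(v)=P(Tv)$ for all $v$. Taking point masses for $P$ shows that $T$ preserves constants.
\end{itemize}
\end{notat}
We shall use three standard facts.
\begin{itemize}
\item[(F1)] (Donsker-Varadhan \cite[Lemma~6.2.13]{DZ}.) For $P\in\cP(\cY)$ and a nonzero finite measure $\mu$,
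\begin{align}
D(P\|\mu)=\sup_{v\in C_b(\cY)}\left\{P(v)-\log\mu(e^v)\right\}.
\label{e_dv}
\end{align}
\item[(F2)] (\cite[Chapter~II, Section~6]{Par}.) The space $\cP(\cX)$ is separable and metrizable. Moreover, some countable subset of $C_b(\cX)$ is \emph{convergence determining}: if $P_n(w)\to P(w)$ for all $w$ in that subset, then $P_n\to P$ weakly.
\item[(F3)] (Prokhorov \cite[Chapter~II, Section~6]{Par}.) A subset of $\cP(\cX)$ is relatively compact if and only if it is tight.
\end{itemize}

\subsection{Compact and Noncompact $\cX$}
The following statement contains both Theorem~4 and Theorem~5 of \cite{LCCV17}.

\begin{thm}\label{thm_dual}
Let $l,m\ge1$ and $d\in\RR$, and suppose that we are given:
\begin{itemize}
\item for $i=1,\dots,l$, a number $b_i>0$, a finite measure $\nu_i$ on $\cZ_i$, and a conditional expectation operator $S_i\colon C_b(\cZ_i)\to C_b(\cX)$;
\item for $j=1,\dots,m$, a number $c_j>0$, a finite measure $\mu_j$ on $\cY_j$, and a conditional expectation operator $T_j\colon C_b(\cY_j)\to C_b(\cX)$.
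\end{itemize}
Assume that either {\rm(a)} $\cX$ is compact, or {\rm(b)} $\cX=\cZ_1\times\dots\times\cZ_l$ and $S_i^*$ takes the $i$-th marginal. Then 1) and 2) below are equivalent.
\begin{enumerate}
\item Whenever positive functions $g_i\in C_b(\cZ_i)$ and $f_j\in C_b(\cY_j)$, bounded away from $0$, satisfy
\begin{align}
\sum_{i=1}^l b_iS_i\log g_i\le\sum_{j=1}^m c_jT_j\log f_j,
\label{e_constraint}
\end{align}
we have
\begin{align}
\prod_{i=1}^l\nu_i(g_i)^{b_i}\le e^d\prod_{j=1}^m\mu_j(f_j)^{c_j}.
\label{e_func}
\end{align}
\item Whenever $P_{Z_i}\in\cP(\cZ_i)$ and $D(P_{Z_i}\|\nu_i)<\infty$ for every $i$, we have
\begin{align}
\inf_{P_X}\sum_{j=1}^m c_jD(T_j^*P_X\|\mu_j)\le d+\sum_{i=1}^l b_iD(P_{Z_i}\|\nu_i),
\label{e_ent}
\end{align}
where $P_X\in\cP(\cX)$ is subject to $S_i^*P_X=P_{Z_i}$ for every $i$, and $\inf\emptyset=+\infty$.
\end{enumerate}
\end{thm}

The next lemma turns points into measures.

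\begin{lem}\label{lem_mix}
Let $h_1,\dots,h_n$ be bounded real functions on $\cX$, and suppose that every convex combination of them has infimum at most $0$. Then for each $\epsilon>0$ there is a finitely supported probability measure $P$ such that $P(h_k)\le\epsilon$ for all $k$.
\end{lem}
\begin{proof}
Write $a_+:=\max\{a,0\}$. For finitely supported $P$ put $\Phi(P):=\sum_k(P(h_k)_+)^2$. Let $\phi:=\inf_P\Phi(P)$ and $M:=\sup_x\sum_kh_k^2(x)$. Since $((a+b)_+)^2\le(a_++b)^2$, for $x\in\cX$ and $0<t<1$ we have
\begin{align}
\phi\le\Phi\big((1-t)P+t\delta_x\big)\le(1-t)^2\Phi(P)+2t(1-t)\sum_kP(h_k)_+\,h_k(x)+t^2M.
\end{align}
By hypothesis, the last sum has infimum at most $0$ over $x$. Taking the infimum over $x$ and then over $P$ gives $\phi\le(1-t)^2\phi+t^2M$. Hence $\phi\le tM/(2-t)$ for all such $t$, so $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_dual}]
We may assume that all the reference measures are nonzero.\footnote{If some $\nu_i$ is zero, then 1) is trivial and 2) is vacuous. If no $\nu_i$ is zero but some $\mu_j$ is, both statements are false.}

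\smallskip\noindent\textbf{1)$\Rightarrow$2)} Fix $(P_{Z_i})$ and let $C\in\RR$ be the right side of \eqref{e_ent}. Let $\cH\subseteq C_b(\cX)$ consist of the functions
\begin{align}
h_{u,v}:=\sum_jc_j\big[T_jv_j-\log\mu_j(e^{v_j})\big]+\sum_ib_i\big[P_{Z_i}(u_i)-S_iu_i\big]-C,
\label{e_h}
\end{align}
where $u_i\in C_b(\cZ_i)$ and $v_j\in C_b(\cY_j)$. By \eqref{e_dv}, every $P\in\cP(\cX)$ satisfies
\begin{align}
\sup_{h\in\cH}P(h)=
\begin{cases}
\sum_jc_jD(T_j^*P\|\mu_j)-C&\text{if }S_i^*P=P_{Z_i}\text{ for all }i,\\
+\infty&\text{otherwise}.
\end{cases}
\label{e_sup}
\end{align}
It therefore suffices to find $P$ with $P(h)\le0$ for all $h\in\cH$.

\smallskip\emph{Step 1: every convex combination of members of $\cH$ has infimum at most $0$.}
By H\"older's inequality, $h_{u,v}$ is concave in $(u,v)$. So a convex combination of members of $\cH$ lies below a single member $h_{u,v}$. Adding a constant to $u_1$ does not change $h_{u,v}$, so we may arrange that $\sum_jc_jT_jv_j-\sum_ib_iS_iu_i$ has infimum $0$. Then $g_i=e^{u_i}$ and $f_j=e^{v_j}$ satisfy \eqref{e_constraint}, and
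\begin{align}
\inf_xh_{u,v}(x)&=\sum_ib_i\big[P_{Z_i}(u_i)-D(P_{Z_i}\|\nu_i)\big]-d-\sum_jc_j\log\mu_j(f_j)\\
&\le\sum_ib_i\log\nu_i(g_i)-d-\sum_jc_j\log\mu_j(f_j)\le0,
\end{align}
by \eqref{e_dv} and \eqref{e_func}.

\smallskip\emph{Step 2: countably many constraints suffice.}
The sets $\{P\colon P(h)>0\}$, $h\in\cH$, are open in the separable metrizable space $\cP(\cX)$, so countably many of them have the same union as all of them. Thus there are $h_1,h_2,\ldots\in\cH$ such that $P(h_k)\le0$ for all $k$ implies $P(h)\le0$ for all $h\in\cH$. Add to this list the countably many functions
\begin{align}
h_{0,0}+q\,b_i\big[P_{Z_i}(w)-S_iw\big]\in\cH,
\label{e_marg}
\end{align}
where $1\le i\le l$, $q\in\mathbb{Z}$, and $w$ runs through a countable convergence determining subset of $C_b(\cZ_i)$.

\smallskip\emph{Step 3: passage to the limit.}
By Step~1 and Lemma~\ref{lem_mix}, there are $P_n\in\cP(\cX)$ with
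\begin{align}
P_n(h_k)\le\frac1n,\quad k=1,\dots,n.
\label{e_approx}
\end{align}
Since $h_{0,0}$ is bounded and $q$ in \eqref{e_marg} is an arbitrary integer of either sign, \eqref{e_approx} forces $(S_i^*P_n)(w)\to P_{Z_i}(w)$. Hence $S_i^*P_n\to P_{Z_i}$ weakly. The sequence $(P_n)$ is tight: this is trivial in case (a), and in case (b) it follows by the union bound, because each sequence of marginals converges and is therefore tight. Let $P$ be a subsequential weak limit. By \eqref{e_approx}, $P(h_k)\le0$ for every $k$, and Step~2 shows that $P$ is as required.

\smallskip\noindent\textbf{2)$\Rightarrow$1)} This is the easy direction, and we argue as in \cite{LCCV17}. Given \eqref{e_constraint}, let ${\rm d}P_{Z_i}:=g_i\,{\rm d}\nu_i/\nu_i(g_i)$. For any $P_X$ admissible in \eqref{e_ent}, integrating \eqref{e_constraint} and using \eqref{e_dv} yields
\begin{align}
\sum_ib_i\big[\log\nu_i(g_i)+D(P_{Z_i}\|\nu_i)\big]
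=\sum_ib_iP_{Z_i}(\log g_i)
\le\sum_jc_j\big[\log\mu_j(f_j)+D(T_j^*P_X\|\mu_j)\big].
\end{align}
Take the infimum over $P_X$ and apply \eqref{e_ent} to obtain \eqref{e_func}.
\end{proof}

\begin{rem}
Two hypotheses of \cite{LCCV17} have been dropped. There it is assumed in advance that the infimum in \eqref{e_ent} is finite, and in case (b) that $\cX$ is locally compact and $\sigma$-compact.
\end{rem}

\begin{rem}
Conditions (a) and (b) were used only to extract a convergent subsequence from $(P_n)$ once each $(S_i^*P_n)$ was known to converge. Some such condition is needed. Take $l=m=b_1=c_1=1$, $d=0$, and $\cX=\{0,1,2,\dots\}$. Map $\cX$ to $\cZ_1=[0,1]$ by $z(0)=0$ and $z(n)=1/n$, and to $\cY_1=\{0,1\}$ by $y(x)=1\{x=0\}$. Let $\nu_1=\delta_0$ and let $\mu_1$ be uniform. By continuity, \eqref{e_constraint} gives $g_1(0)\le\min\{f_1(0),f_1(1)\}$, so 1) holds. But for $P_{Z_1}=\delta_0$, inequality \eqref{e_ent} reads $\log2\le0$.
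\end{rem}

\subsection{Extension to General Convex Functionals}
The same proof gives the version for convex functionals \cite[Theorem~6]{LCCV17}. For a function $\Lambda\colon C_b(\cZ)\to(-\infty,\infty]$ that is not identically $+\infty$, write $\Lambda^*(P):=\sup_u\{P(u)-\Lambda(u)\}$.

\begin{thm}\label{thm_convex}
Let $(S_i)$ and $(T_j)$ be as in Theorem~\ref{thm_dual}, with {\rm(a)} or {\rm(b)} in force. Let $\Lambda_i$ and $\Theta_j$ be proper convex functions on $C_b(\cZ_i)$ and $C_b(\cY_j)$, respectively, and assume, as in \cite{LCCV17}, that
\begin{align}
\Lambda_i(u)=\sup_{P\in\cP(\cZ_i)}\{P(u)-\Lambda_i^*(P)\},\quad u\in C_b(\cZ_i).
\label{e_rep}
\end{align}
Then 1) and 2) below are equivalent.
\begin{enumerate}
\item $\sum_iS_iu_i\le\sum_jT_jv_j$ implies $\sum_i\Lambda_i(u_i)\le\sum_j\Theta_j(v_j)$.
\item For all $P_{Z_i}\in\cP(\cZ_i)$, we have $\inf_{P_X}\sum_j\Theta_j^*(T_j^*P_X)\le\sum_i\Lambda_i^*(P_{Z_i})$, with $P_X$ constrained as in \eqref{e_ent}.
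\end{enumerate}
\end{thm}
\begin{proof}
For 1)$\Rightarrow$2), we may assume that $C:=\sum_i\Lambda_i^*(P_{Z_i})$ is finite. Replace \eqref{e_h} by
\begin{align}
h_{u,v}:=\sum_j\big[T_jv_j-\Theta_j(v_j)\big]+\sum_i\big[P_{Z_i}(u_i)-S_iu_i\big]-C,
\end{align}
with $v$ restricted to the convex set on which all $\Theta_j(v_j)$ are finite. Then \eqref{e_sup} holds with $\Theta_j^*$ in place of $c_jD(\cdot\|\mu_j)$. In Step~1, use the convexity of $\Theta_j$ and the inequality $P_{Z_i}(u_i)-\Lambda_i^*(P_{Z_i})\le\Lambda_i(u_i)$. In Steps~2 and~3, take $b_i=1$ and replace $h_{0,0}$ by any fixed $h_{0,v}$.

For 2)$\Rightarrow$1), integrate the pointwise inequality against an admissible $P_X$ to get $\sum_iP_{Z_i}(u_i)\le\sum_j[\Theta_j(v_j)+\Theta_j^*(T_j^*P_X)]$. By 2), $\sum_i[P_{Z_i}(u_i)-\Lambda_i^*(P_{Z_i})]\le\sum_j\Theta_j(v_j)$ whenever all $\Lambda_i^*(P_{Z_i})$ are finite. Now apply \eqref{e_rep}.
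\end{proof}

\section{Gaussian Optimality in the Forward-Reverse Brascamp-Lieb Inequality}\label{sec_gauss}
We turn to \cite[Theorem~17]{LCCV17}. Its data are:
\begin{itemize}
\item Gaussian measures $(\nu_i)_{i=1}^l$ and Lebesgue measures $(\mu_j)_{j=1}^m$ on $\RR$;
\item non-degenerate Gaussian random transformations $Y_j=\langle\mb{a}_j,\mb{X}\rangle+s_jN$, where $\mb{a}_j\in\RR^l$, $s_j>0$, and $N\sim\mathcal{N}(0,1)$ is independent of $\mb{X}=(X_1,\dots,X_l)$;
\item positive numbers $(b_i)$ and $(c_j)$.
\end{itemize}
Thus $T_jv(\mb{x})=\EE[v(\langle\mb{a}_j,\mb{x}\rangle+s_jN)]$. For probability measures $P_{X_i}$ on $\RR$, set
\begin{align}
F_0((P_{X_i})):=\inf_{P_{\mb{X}}}\sum_jc_jD(P_{Y_j}\|\mu_j)-\sum_ib_iD(P_{X_i}\|\nu_i),
\label{e_F}
\end{align}
the infimum being over couplings of $(P_{X_i})$. Translating the variables and multiplying the reference measures by constants changes $F_0$ only by an additive constant. We may therefore let $\lambda$ be the Lebesgue measure divided by $\sqrt{2\pi}$, and take $\mu_j=\lambda$ and ${\rm d}\nu_i=e^{-r_ix^2/2}{\rm d}\lambda$ with $r_i>0$. The $\lambda$-density of $Y_j$ never exceeds $1/s_j$, so for every $P_{\mb{X}}$,
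\begin{align}
\sum_jc_jD(P_{Y_j}\|\lambda)\le K:=-\sum_jc_j\log s_j.
\label{e_K}
\end{align}
In particular, $F_0=-\infty$ unless every $D(P_{X_i}\|\nu_i)$ is finite.

Let $\cA$ be the set of $(\alpha,\beta)\in(0,\infty)^l\times(0,\infty)^m$ such that
\begin{align}
\sum_ib_ir_iz_i^2+\sum_jc_j\beta_j\langle\mb{a}_j,\mb{z}\rangle^2\le\sum_ib_i\alpha_iz_i^2,\quad\forall\mb{z}\in\RR^l.
\label{e_A}
\end{align}
Up to constants, this is \eqref{e_constraint} for Gaussian functions (cf.~\cite{CL}). Define
\begin{align}
J(\alpha,\beta):=\sum_jc_j(\log\beta_j-s_j^2\beta_j)-\sum_ib_i\log\alpha_i.
\end{align}
The set $\cA$ is nonempty and $\alpha_i\ge r_i$ on it, so $J$ has compact superlevel sets in $\cA$. From now on, $(\alpha,\beta)$ is a maximizer of $J$ over $\cA$, and $J^\star$ is the maximum.

\begin{thm}\label{thm_gauss}
The supremum of $F_0$ equals $J^\star/2$, and it is attained at $P_{X_i}=\mathcal{N}(0,1/\alpha_i)$, $i=1,\dots,l$.
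\end{thm}

In view of Theorem~\ref{thm_dual}, the task is to find one good point for each choice of functions.

\begin{lem}\label{lem_point}
Let $g_i$ on $[-R,R]$ and $f_j$ on $\RR$ be continuous, strictly positive probability densities with respect to $\lambda$, with $|\log f_j(y)|=O(1+y^2)$. Then some $\mb{x}\in[-R,R]^l$ satisfies
\begin{align}
\sum_jc_jT_j\log f_j(\mb{x})-\sum_ib_i\left[\log g_i(x_i)+\frac{r_ix_i^2}{2}\right]\le\frac{J^\star}{2}.
\label{e_point}
\end{align}
\end{lem}
\begin{proof}
Let $\varphi_i'$ be the increasing map sending $g_i\lambda$ to $\mathcal{N}(0,\alpha_i)$, and let $\psi_j'$ be the increasing map sending $f_j\lambda$ to $\mathcal{N}(0,\beta_j)$. Each is a Gaussian quantile function composed with a distribution function. So it is $C^1$, on $(-R,R)$ and on $\RR$ respectively, with positive derivative, and
\begin{align}
\log g_i=\log\varphi_i''-\frac{(\varphi_i')^2}{2\alpha_i}-\frac12\log\alpha_i,\qquad
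\log f_j=\log\psi_j''-\frac{(\psi_j')^2}{2\beta_j}-\frac12\log\beta_j.
\label{e_MA}
\end{align}
Let $\varphi_i$ and $\psi_j$ be primitives of these maps. We record two properties.
\begin{itemize}
\item Since $\int|\varphi_i'|g_i\,{\rm d}\lambda<\infty$ and $g_i$ is bounded away from $0$, the function $\varphi_i$ extends continuously to $[-R,R]$. Also, $\varphi_i'(x)\to\pm\infty$ as $x\to\pm R$.
\item The smaller of the two tails of $f_j\lambda$ at $y$ is at least $e^{-O(1+y^2)}$, and by the Gaussian tail bound it is at most $e^{-\psi_j'(y)^2/(2\beta_j)}$. Hence $|\psi_j'(y)|=O(1+|y|)$. Consequently $t\mapsto\EE[\psi_j(t+s_jN)]$ is smooth with derivative $\EE[\psi_j'(t+s_jN)]$. Its second derivative is $s_j^{-1}\EE[N\psi_j'(t+s_jN)]$, which equals $\EE[\psi_j''(t+s_jN)]$ by integration by parts.
\end{itemize}
Choose $\mb{x}$ to minimize the continuous function
\begin{align}
\sum_ib_i\left[\varphi_i(x_i)-\frac{r_ix_i^2}{2}\right]-\sum_jc_jT_j\psi_j(\mb{x})
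\end{align}
over $[-R,R]^l$. The slopes of $\varphi_i$ at $\pm R$ are infinite, so $\mb{x}$ is an interior point. Put
\begin{align}
z_i:=\frac{\varphi_i'(x_i)}{\alpha_i},\qquad\tilde\alpha_i:=\varphi_i''(x_i),\qquad
p_j:=T_j\psi_j'(\mb{x}),\qquad\tilde\beta_j:=T_j\psi_j''(\mb{x}).
\end{align}
The Hessian at $\mb{x}$ is positive semidefinite, which says precisely that $(\tilde\alpha,\tilde\beta)\in\cA$. The gradient vanishes, and pairing it with $\mb{z}$ gives
\begin{align}
\sum_ib_i\alpha_iz_i^2&=\sum_ib_ir_ix_iz_i+\sum_jc_jp_j\langle\mb{a}_j,\mb{z}\rangle\\
&\le\frac12\sum_ib_ir_ix_i^2+\frac12\sum_jc_j\frac{p_j^2}{\beta_j}+\frac12\sum_ib_i\alpha_iz_i^2,
\end{align}
where we used the arithmetic-geometric mean inequality on each term and then \eqref{e_A}. In other words,
\begin{align}
\Delta:=\sum_ib_i(\alpha_iz_i^2-r_ix_i^2)-\sum_jc_j\frac{p_j^2}{\beta_j}\le0.
\end{align}
Since $1$ and $N$ are orthonormal, Bessel's inequality gives
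\begin{align}
T_j\big[(\psi_j')^2\big](\mb{x})\ge p_j^2+s_j^2\tilde\beta_j^2\ge p_j^2+s_j^2(2\beta_j\tilde\beta_j-\beta_j^2).
\end{align}
Inserting this and Jensen's inequality $T_j\log\psi_j''(\mb{x})\le\log\tilde\beta_j$ into \eqref{e_MA}, we obtain
\begin{align}
T_j\log f_j(\mb{x})&\le(\log\tilde\beta_j-s_j^2\tilde\beta_j)-\frac12(\log\beta_j-s_j^2\beta_j)-\frac{p_j^2}{2\beta_j},\\
-\log g_i(x_i)&=-\log\tilde\alpha_i+\frac12\log\alpha_i+\frac{\alpha_iz_i^2}{2}.
\end{align}
The left side of \eqref{e_point} is therefore at most $J(\tilde\alpha,\tilde\beta)-\frac12J(\alpha,\beta)+\frac12\Delta\le\frac12J^\star$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_gauss}]
\begin{enumerate}
\item \emph{The Gaussian value.} Let $P_{X_i}=\mathcal{N}(0,1/\alpha_i)$. Then $D(P_{X_i}\|\nu_i)=\frac12\log\alpha_i-\frac12(\alpha_i-r_i)\EE[X_i^2]$. For any coupling, the inequality $D(P_{Y_j}\|\mathcal{N}(0,1/\beta_j))\ge0$ reads
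\begin{align}
D(P_{Y_j}\|\lambda)\ge\frac12\log\beta_j-\frac{\beta_j}{2}\left(\EE[\langle\mb{a}_j,\mb{X}\rangle^2]+s_j^2\right).
\end{align}
Summing and applying \eqref{e_A} with $\mb{z}=\mb{X}$ shows that $F_0((P_{X_i}))\ge J^\star/2$. It remains to prove $F_0\le J^\star/2$ for all marginals of finite divergence.

\item \emph{Marginals supported on $[-R,R]$.} Use Theorem~\ref{thm_dual} with $\cZ_i=[-R,R]$, $\cX=[-R,R]^l$, the restrictions of $\nu_i$, and the finite measure $\lambda_\epsilon:=e^{-\epsilon y^2}\lambda$ in place of each $\mu_j$, where $\epsilon>0$. Given functions satisfying \eqref{e_constraint}, apply Lemma~\ref{lem_point} to the densities $g_ie^{-r_ix^2/2}/\nu_i(g_i)$ and $f_je^{-\epsilon y^2}/\lambda_\epsilon(f_j)$. Combining \eqref{e_point} with \eqref{e_constraint} at the same point gives \eqref{e_func} with
\begin{align}
d=\frac{J^\star}{2}+\epsilon\max_{\mb{x}\in\cX}\sum_jc_j\left(\langle\mb{a}_j,\mb{x}\rangle^2+s_j^2\right).
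\end{align}
Since $D(P_{Y_j}\|\lambda)\le D(P_{Y_j}\|\lambda_\epsilon)$, \eqref{e_ent} yields $F_0\le d$. Let $\epsilon\downarrow0$.

\item \emph{General marginals.} Let $P_{X_i}^R$ be $P_{X_i}$ conditioned on $[-R,R]$, and let $\theta:=\min_iP_{X_i}([-R,R])$. Then $P_{X_i}=\theta P_{X_i}^R+(1-\theta)Q_i$ for some probability measures $Q_i$. If $\pi$ couples $(P_{X_i}^R)$, then $\theta\pi+(1-\theta)\prod_iQ_i$ couples $(P_{X_i})$. By the convexity of $D(\cdot\|\lambda)$, the bound \eqref{e_K} and part~2), the infimum in \eqref{e_F} is at most
\begin{align}
\theta\left[\frac{J^\star}{2}+\sum_ib_iD(P_{X_i}^R\|\nu_i)\right]+(1-\theta)K.
\end{align}
As $R\to\infty$, we have $\theta\to1$, and $D(P_{X_i}^R\|\nu_i)\to D(P_{X_i}\|\nu_i)$ by dominated convergence. Hence $F_0((P_{X_i}))\le J^\star/2$.\qedhere
\end{enumerate}
\end{proof}

\section{Discussion}
Both proofs rest on reading the functional inequality as a statement about the existence of a point. Lemma~\ref{lem_mix} assembles such points into a coupling, which accounts for the duality. Lemma~\ref{lem_point} locates a point in the Gaussian case, so the only optimization problem that must be shown to have a maximizer is a finite-dimensional one. Theorem~\ref{thm_gauss} concerns scalar variables, as does the theorem it reproves. We have not addressed the vector-valued results of \cite[Section~VI]{LCCV17} and \cite{CL}, for which the transport maps are no longer explicit.

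\end{document}
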